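\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ake}{\alpha_{K,e}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}
\title{Well-balanced schemes for multi-component coupling:\\
pointwise bounds, uniform in the interface thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}
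\maketitle

\begin{abstract}
Boutin, Coquel, and LeFloch proved that their well-balanced finite volume scheme for coupled scalar conservation laws converges in $L^p_{loc}$, $p<\infty$, when the color function is fixed in $W^{2,\infty}$. We prove a pointwise estimate for this scheme, on general meshes, for Lipschitz color functions and all bounded data. Up to $e^{-cr^2/h}$, the discrete solution lies between the entropy solutions issued from the infimum and the supremum of the data over balls of radius $r\ge C\sqrt{h|\log h|}$. The radius and the Gaussian tail are optimal. The constants do not depend on the thickness $\eps$ of non-resonant interfaces as long as $h\le c\eps$, so that a fixed number of cells across each interface captures the thin interface limit. For genuinely nonlinear equations we also reach $p=\infty$: the convergence is uniform on compact sets of continuity points, and the error is $O(\sqrt{h|\log h|})$ along characteristics near which the solution is Lipschitz. Examples show that the resolution condition, non-resonance, and genuine nonlinearity cannot be omitted.
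\end{abstract}

\section{Introduction}

\subsubsection*{Objective of this paper}

The nonconservative coupling of conservation laws was first analyzed by Godlewski and Raviart \cite{GR}. Boutin, Coquel, and LeFloch \cite{I,II,III,IV} write it as a single equation, in which a \emph{color function} $v(x)$ tells which law is in force at $x$. In \cite{IV} they construct a well-balanced scheme on general meshes in $\R^d$. Their main theorem states that, for fixed $v\in W^{2,\infty}$ and bounded data $u_0$, the discrete solutions $u_h$ converge to the entropy solution $u$ in $L^p_{loc}$ for $p<\infty$. Its proof is by compactness. It gives no rate, says nothing about the value computed in a given cell, and does not tell how the mesh size $h$ should compare with the thickness $\eps$ of the interfaces.

We address these three questions for the same scheme. Our main estimate is
\[
u_r^- -e^{-cr^2/h}\le u_h\le u_r^+ +e^{-cr^2/h},\qquad r\ge C\sqrt{h|\log h|},
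\]
where $u_r^\mp$ are the exact solutions whose data are the infimum and the supremum of $u_0$ over balls of radius $r$. It holds across shocks and for every Lipschitz color function. It remains uniform when non-resonant interfaces, possibly crossing each other, become thin.

\subsubsection*{Integral estimates versus pointwise estimates}

For a single nonlinear law with $BV$ data, the $L^1$ error of monotone schemes is $O(h^{1/2})$ on Cartesian grids \cite{Kuz}. The classical bound on general meshes is $O(h^{1/4})$ \cite{CCL94,Vila,BP,CH}. Pointwise estimates are known for convex laws in one space variable \cite{NT,TT}. On general meshes, the closest results concern linear transport: the order $1/2$ in $L^1$ is due to Merlet and Vovelle \cite{MV}, and every order below $1/2$ in $L^\infty$, for Lipschitz data, to Merlet \cite{Me}; see also Delarue and Lagouti\`ere \cite{DL}. For exact solutions of genuinely nonlinear laws without space dependence, Silvestre \cite{Si} passes from $L^1$ to $L^\infty$ by De Giorgi's method. We prove a discrete counterpart of his estimate, with variable coefficients.

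We use Kruzhkov's doubling of variables \cite{Kru}, and the subcell entropy inequalities of \cite{CCL95,IV}. On an irregular mesh these inequalities contain a defect which is not small. We absorb it by comparing $u_h$ with a more diffusive, translation invariant scheme and using the entropy dissipation of both. The use of two dissipations against a cross term is familiar from degenerate parabolic equations \cite{Ca,CP}. The use of weights to obtain Gaussian tails comes from heat kernel theory \cite{Da}, and that of transversality against steep coefficients from discontinuous differential equations \cite{Br}.

\subsubsection*{Outline of this paper}
\begin{itemize}
\item Section 2 describes the equation and the color functions. Section 3 recalls the scheme and states the results.
\item Section 4 contains the entropy inequalities. Section 5 derives from them a moment estimate, the pointwise bounds, and the thin interface limit.
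\item Section 6 treats uniform convergence, and Section 7 gives four examples of sharpness.
\end{itemize}

\section{A framework for thick and thin interfaces}

\subsection{Entropy solutions}

We write $D=d+1$, $\Omega=(0,\infty)\times\R^d$, $X=(t,x)$, $Y=(s,y)$, and $\jb\zeta=(1+|\zeta|^2)^{1/2}$. The set $\B(X_0,R)$ is the part in $\Omega$ of the ball of center $X_0$ and radius $R$. On functions of $X$, the operators $\nabla$ and $\dv$ act in space and time. All data and solutions are measurable and take values in a fixed compact interval $I$. Color functions take values in the simplex $\mathbb B=\{v\in\R^L: v_l\ge0,\ \sum v_l\le1\}$.

As in \cite{IV}, the coupling functions $\C=(\C_0,\dots,\C_d)$ belong to $C^2(\R\times\mathbb B)$. We put $A=(\rho,a)=\partial_u\C\in\R\times\R^d$ and assume $\rho>0$. The problem is
\begin{equation}\label{eq}
\partial_t\C_0(u,v)+\sum_{i=1}^d\partial_{x_i}\C_i(u,v)=\sum_{i=1}^d\partial_v\C_i(u,v)\cdot\partial_{x_i}v,\qquad u(0,\cdot)=u_0 .
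\end{equation}
Its entropies and entropy fluxes are
\[
Q(u,k,v)=(Q_0,q)(u,k,v)=\one_{u>k}\int_k^uA(\xi,v)\,d\xi .
\]
They satisfy $|Q|+|\partial_vQ|\le C(u-k)^+$.

\begin{definition}
Let $v$ be Lipschitz. A function $u$ is an entropy solution of \eqref{eq} if, for all $k\in I$ and all Lipschitz $\varphi\ge0$ with compact support in $\overline\Omega$,
\begin{equation}\label{ent}
\int_\Omega\big(Q(u,k,v)\cdot\nabla\varphi+\varphi\,\partial_vq(u,k,v):\nabla v\big)\,dX+\int_{\R^d}Q_0(u_0,k,v)\varphi(0,x)\,dx\ge0,
\end{equation}
and if the same holds with the first two arguments of $Q$ exchanged.
\end{definition}

The endpoints $k$ of $I$ give the weak form of \eqref{eq}. For smooth convex $\mathcal U$, test \eqref{ent} with $\varphi\,\partial_k[\mathcal U'(\C_0(k,v))]$, integrate in $k$, and add the weak form tested with $\varphi\,\mathcal U'(\C_0(\min I,v))$. This gives the entropy inequalities of \cite{IV}. For $v\in W^{2,\infty}$, we are therefore dealing with the same solution.

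\subsection{Admissible color functions}

Fix $\Lambda\ge1$, an integer $J\ge0$, and $\pi_1,\dots,\pi_J\in C^2(\R^d)$ with $|\nabla\pi_j|+|\nabla^2\pi_j|\le\Lambda$. The interfaces that may become thin lie on the sets $\{\pi_j=0\}$, which are allowed to intersect.

\begin{definition}
A map $v:\R^d\to\mathbb B$ is admissible, with thickness $\eps\in(0,1]$, if
\begin{gather}
|v(x)-v(y)|\le\Lambda|x-y|+\Lambda\sum_{j=1}^J\Big|\tanh\frac{\pi_j(x)}\eps-\tanh\frac{\pi_j(y)}\eps\Big|,\label{adm}\\
a(\xi,v(x))\cdot\nabla\pi_j(x)\ge1\quad\text{whenever }\xi\in I,\ |\pi_j(x)|\le1.\label{nr}
\end{gather}
It regularizes a map $v^\circ$ if, in addition, $|v-v^\circ|\le\Lambda\sum_je^{-2|\pi_j|/\eps}$.
\end{definition}

\emph{Every Lipschitz color function is admissible}, resonant or not, with $J=0$ and $\eps=1$. For $J\ge1$, \eqref{adm} holds for $v=\mathcal V(x,\pi_1/\eps,\dots,\pi_J/\eps)$ if the profile $\mathcal V(x,s_1,\dots,s_J)$ is Lipschitz and is constant in $s_j$ on each half-line $\pm s_j\ge1$. Condition \eqref{nr} says that the thin interfaces are non-resonant. The two constants $1$ in it are a normalization of $\pi_j$.

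For $0<\delta\le1$ and $\pi_j^\theta=\theta\pi_j(x)+(1-\theta)\pi_j(y)$, we introduce the weights
\[
V_\delta(x,y)=\sum_j\int_0^1\tanh(\pi_j^\theta/\delta)\,d\theta,\qquad
S_\delta(x,y)=1+\frac1\delta\sum_j\int_0^1\tanh'(\pi_j^\theta/\delta)\,d\theta,
\]
and we set $V(x)=V_\eps(x,x)$ and $S(x)=S_\eps(x,x)$. By \eqref{adm} and $|\tanh''|\le2\tanh'$,
\begin{equation}\label{VS}
|V_\delta|\le J,\quad S_\delta\le C/\delta,\quad |\nabla V_\delta|+\delta|\nabla^2V_\delta|+\delta|\nabla S_\delta|\le CS_\delta,\quad |\nabla v|\le CS .
\end{equation}

\begin{lemma}[Interface weights]
Let $v$ be admissible, $\xi\in I$, and $0<R\le1$. With $C$ independent of $\eps,\delta,R$,
\begin{gather}
a(\xi,v(x))\cdot\nabla_xV_\delta+a(\xi,v(y))\cdot\nabla_yV_\delta\ge S_\delta-C,\qquad a(\xi,v)\cdot\nabla V\ge S-C,\label{gain}\\
|v(x)-v(y)|\le C(R+|x-y|)\,S_{\max(\eps,R)}(x,y).\label{loss}
\end{gather}
\end{lemma}

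\begin{proof}
If $|\pi_j(x)|,|\pi_j(y)|\le1$, then \eqref{nr} gives the first inequality for the $j$th terms. Otherwise the $j$th term of $S_\delta$ is bounded: either $|\pi_j(x)-\pi_j(y)|\ge1/2$ and it is at most $4$, or $|\pi_j^\theta|\ge1/2$ for all $\theta$. The second inequality in \eqref{gain} is the case $x=y$.

For $\eps\ge R$, \eqref{loss} follows from \eqref{adm} by integrating $\tanh'$. Let $\eps\le R$, and let $n_j$ be the distance from $0$ to the segment with ends $\pi_j(x),\pi_j(y)$. The $j$th term of the sum in \eqref{adm} is at most $2e^{-2n_j/R}$. We have $|\pi_j^\theta|\le n_j+R$ for a set of $\theta$ of measure at least $R/(R+\Lambda|x-y|)$. As $\tanh's\ge e^{-2|s|}$, this gives
\begin{equation}\label{tail}
e^{-2n_j/R}\le C(R+|x-y|)S_R(x,y),
\end{equation}
and \eqref{loss} follows.
\end{proof}

\section{The well-balanced scheme and the main results}

\subsection{Terminology and assumptions}

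The mesh consists of polyhedra $K$. A face $e$ of $K$ has outward normal $\nu_{K,e}$ and centroid $x_e$, and separates $K$ from $K_e$. The subcell fractions $\ake>0$ satisfy $\sum_{e\in\partial K}\ake=1$. The time step is $\tau$, and $t^n=n\tau$. We assume that, for some $\sigma\ge1$,
\begin{equation}\label{mesh}
\operatorname{diam}K\le h,\qquad h|e|\le\sigma\ake|K|,\qquad h/\sigma\le\tau\le\sigma h .
\end{equation}
This is the setting of \cite{IV}. The lower bound on $\tau$ is used there when the errors of the time steps are summed. By the isoperimetric inequality, each space-time cell $\K=[t^n,t^{n+1})\times K$ has volume at least $ch^D$.

Let $v_e$ be the mean of $v$ on $e$. The numerical flux $g_{e,K}(w,w')$ is Lipschitz, nondecreasing in $w$, and nonincreasing in $w'$. It satisfies $g_{e,K}(w,w')=-g_{e,K_e}(w',w)$, and $g_{e,K}(w,w)=(\C_1,\dots,\C_d)(u,v_e)\cdot\nu_{K,e}$ when $w=\C_0(u,v_e)$. The CFL condition is that
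\[
H_{K,e}(w,w')=w-\frac{\tau|e|}{\ake|K|}\big(g_{e,K}(w,w')-g_{e,K}(w,w)\big)
\]
be nondecreasing in $w$, for $w,w'\in\C_0(I,v_e)$. This monotonicity underlies the subcell entropy inequalities of \cite{IV}. For the Godunov and Engquist--Osher fluxes it follows from the CFL bound written there. For any flux it follows from $2\tau|e|\operatorname{Lip}(g_{e,K})\le\ake|K|$.

\subsection{Definition of the scheme}

Let $u_K^0$ be the mean of $u_0$ on $K$. In its subcell form, the scheme of \cite{IV} defines $u^n_{K,e}$ and then $u_K^{n+1}$ by
\begin{gather}
\C_0(u_{K,e}^n,v_e)=H_{K,e}\big(\C_0(u_K^n,v_e),\C_0(u_{K_e}^n,v_e)\big),\label{s1}\\
\sum_{e\in\partial K}\Delta^n_{K,e}=0,\qquad \Delta^n_{K,e}:=\ake\big(\C_0(u_{K,e}^n,v_e)-\C_0(u_K^{n+1},v_e)\big).\label{s2}
\end{gather}
We set $u_h=u_K^n$ on $[t^n,t^{n+1})\times K$. The scheme is monotone and preserves constants, so $u_h$ takes values in $I$. By \eqref{mesh}, its speed of propagation is bounded.

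\subsection{Main convergence results}

Let $u_r^-$ and $u_r^+$ be the entropy solutions with data
\[
u_{0,r}^-(x)=\essinf_{|y-x|<r}u_0(y),\qquad u_{0,r}^+(x)=\esssup_{|y-x|<r}u_0(y).
\]
Given $X_0=(t_0,x_0)\in[0,T]\times\R^d$, put
\[
\omega(R)=\iint_{\R^d\times\R^d}|u_0(x+R\zeta)-u_0(x)|\,e^{-|x-x_0|}\jb\zeta^{-d-2}\,dx\,d\zeta .
\]
Then $\omega(R)\to0$ as $R\to0$ for all bounded data, and $\omega(R)\le CR\,TV(u_0)$.

\begin{theorem}[Pointwise bounds, uniform in the thickness]\label{main}
There are $c,C>0$, depending only on $T,d,I,\C,\Lambda,J,\sigma$, with the following property. Let $v$ be admissible with thickness $\eps$, let $u_0:\R^d\to I$ be measurable, and let $h\le c\eps$.
\begin{enumerate}
\item[(i)] Problem \eqref{eq} has a unique entropy solution $u$, and $\|u_h-u\|_{L^1(\B(X_0,1))}\le C\omega(\sqrt h)$.
\item[(ii)] If $C\sqrt{h|\log h|}\le r\le1$, then almost everywhere in $(0,T)\times\R^d$
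\begin{equation}\label{encl}
u_r^--e^{-cr^2/h}\le u_h\le u_r^++e^{-cr^2/h}.
\end{equation}
\end{enumerate}
\end{theorem}

For $J=0$, part (i) already gives the $L^p_{loc}$ convergence of \cite{IV}, with $W^{1,\infty}$ in place of $W^{2,\infty}$.

\begin{corollary}[Thin interface limit]\label{thin}
Suppose that $v^\circ$ has admissible regularizations of arbitrarily small thickness. As $\eps\to0$, their entropy solutions with data $u_0$ converge in $L^1_{loc}$ to a limit $u^\circ$ which does not depend on the regularization. For $\eps\le c$ and $h\le c\eps$,
\[
\|u_h-u^\circ\|_{L^1(\B(X_0,1))}\le C\big(\omega(\eps)+\omega(\sqrt h)\big).
\]
\end{corollary}

For $BV$ data and $\eps=h/c$, the thin interface limit is thus computed with error $O(\sqrt h)$.

We call the equation \emph{genuinely nonlinear} if there are $c_1>0$ and $\beta\ge1$ such that
\begin{equation}\label{gn}
\max_{\xi\in I'}|\eta\cdot A(\xi,v(x))|\ge c_1|I'|^\beta
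\end{equation}
for all $x$, all unit vectors $\eta\in\R^D$, and all closed intervals $I'\subset I$. This follows from the usual condition $|\{\xi\in I:|\eta\cdot A|<\delta\}|\le C\delta^{1/\beta}$ of \cite{LPT}.

\begin{theorem}[The endpoint $p=\infty$]\label{unif}
Let $v$ be a fixed Lipschitz color function satisfying \eqref{gn}, let $u_0:\R^d\to I$ be measurable, and let $h\to0$ with $\sigma$ fixed.
\begin{enumerate}
\item[(i)] At every $X_0\in\Omega$,
\[
\lim_{\varrho\to0}\essinf_{\B(X_0,\varrho)}u\le\liminf_{h\to0,\,X\to X_0}u_h(X)\le\limsup_{h\to0,\,X\to X_0}u_h(X)\le\lim_{\varrho\to0}\esssup_{\B(X_0,\varrho)}u .
\]
In particular, $u_h\to u$ uniformly on every compact set of continuity points of $u$ in $\Omega$.
\item[(ii)] Suppose that $u$ is Lipschitz in a neighborhood, in $\overline\Omega$, of a characteristic $\dot x=(a/\rho)(u,v)$ joining $\{t=0\}$ to $X_0$. Then $|u_h-u|\le C\sqrt{h|\log h|}$ in a fixed neighborhood of $X_0$, for all small $h$.
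\end{enumerate}
\end{theorem}

In (ii), nothing is assumed about $u$ away from the characteristic. We do not claim that the logarithm is necessary there, although it is in the radius of \eqref{encl} as soon as a remainder $O(h)$ is required (Section \ref{sharp}).

\section{Entropy inequalities}

\subsection{Preliminaries}

From now on $h\le c\eps$, with $c$ small. Replacing $u$, $\C(u,v)$, $g(w,w')$ by $-u$, $-\C(-u,v)$, $-g(-w,-w')$ preserves the assumptions and reverses the order. Each statement below therefore has a \emph{mirror version}. Set
\[
C_1=8\sigma^2+2\sigma\sup\rho,\qquad \ell=2dC_1h,\qquad \Gamma=4C_1+\sup|a|,
\]
with suprema over $I\times\mathbb B$. A positive integrable function $\varphi\in C^2(\overline\Omega)$ is called \emph{tame} if $h|\nabla\varphi|+h^2|\nabla^2\varphi|\le c_0\varphi$. The constant $c_0$ is small. In particular, $\varphi$ and $S$ vary by a factor at most $2$ over a distance $\ell$. We write
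\[
\E\varphi(X)=S(x)\varphi(X)+h\sup_{|X'-X|\le\ell}|\nabla^2\varphi(X')| .
\]
Each function $U$ that we consider, with data $U_0$, will satisfy an inequality of the form
\begin{equation}\label{E}
\begin{aligned}
\int_\Omega m(X,k)\varphi\,dX\le{}&\int_\Omega\Big(Q(U,k,v)\cdot\nabla\varphi+\one_{U>k}\,b(X)\cdot\nabla_x\varphi+C(U-k)^+\E\varphi\Big)dX\\
&+C\int_{\R^d}(U_0-k)^+\varphi(0,x)\,dx
\end{aligned}
\end{equation}
for all $k\in I$ and all tame $\varphi$. By \eqref{VS}, entropy solutions satisfy it with $b=0$ and $m=0$.

\subsection{Discrete entropy estimates}

We state three lemmas and prove them at the end of the section. In the first, it is essential that $b$ does not depend on $k$.

\begin{lemma}[Defect and dissipation]\label{L1}
The function $u_h$ satisfies \eqref{E} with $U_0=u_0$ and with bounded functions $b$ and $m\ge0$ such that
\begin{equation}\label{B}
|b(X)|\le C_1\big(h\,m(X,k)+|u_h(X)-k|\big)\qquad\text{for all }k\in I .
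\end{equation}
\end{lemma}

The next estimate shows that, on average, the defect is small relative to the entropy itself.

\begin{lemma}[Relative smallness of the defect]\label{L2}
Let $C\le N\le\eps/h$, and let $\psi>0$ be integrable with $2Nh|\nabla\psi|\le\psi$. For all $k\in I$,
\[
\int_\Omega\one_{u_h>k}|b|\psi\le CN^{-1/3}\Big(\int_\Omega(u_h-k)^+\psi+Nh\int_{\R^d}(u_0-k)^+\psi(0,x)\,dx\Big).
\]
\end{lemma}

The comparison scheme is of Lax--Friedrichs type. Let $E_1,\dots,E_d$ be the spatial unit vectors, and put $z_{\pm i}(X)=z(X\pm\ell E_i)$ and $G_{\pm i}(\xi,x)=\Gamma\xi\mp\frac12\C_i(\xi,v(x))$. Let $z=z^h$ solve
\begin{equation}\label{z}
\partial_t\C_0(z,v)=\frac1\ell\sum_{j=\pm1,\dots,\pm d}\big(G_j(z_j,x)-G_j(z,x)\big),\qquad x\in\R^d .
\end{equation}
This is an ordinary differential equation in the space of bounded Borel functions. Since $\partial_\xi G_j\ge2C_1$, it has the form $\partial_tz=\sum_jc_j(z_j-z)$ with bounded $c_j\ge0$. Data with values in $I$ therefore give a global solution with values in $I$.

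\begin{lemma}[The comparison scheme]\label{L3}
The function $z^h$ satisfies \eqref{E} with $b=0$ and
\[
m(X,k)=\frac{C_1}\ell|z(X)-k|\sum_{i=1}^d\big|\one_{z(X)>k}-\one_{z(X+\ell E_i)>k}\big| .
\]
For fixed data, any $L^1_{loc}$ limit of $z^h$ as $h\to0$ is an entropy solution.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L1}]
Let $w,w',w_k$ be the values of $\C_0(\cdot,v_e)$ at $u_K^n,u_{K_e}^n,k$. As in \cite{CM}, monotonicity gives $(H_{K,e}(w,w')-w_k)^+\le H_{K,e}(w\vee w_k,w'\vee w_k)-w_k$, that is,
\begin{equation}\label{cm}
\ake|K|\big(Q_0(u_{K,e}^n,k,v_e)-Q_0(u_K^n,k,v_e)\big)\le\tau|e|\big(q(u_K^n,k,v_e)\cdot\nu_{K,e}-F_{K,e}\big).
\end{equation}
Here $F_{K,e}=g_{e,K}(w\vee w_k,w'\vee w_k)-g_{e,K}(w_k,w_k)=-F_{K_e,e}$. Next,
\begin{equation}\label{av}
\ake\big(Q_0(u_{K,e}^n,k,v_e)-Q_0(u_K^{n+1},k,v_e)\big)=\one_{u_K^{n+1}>k}\,\Delta_{K,e}^n+m^n_{K,e},
\end{equation}
where
\[
m_{K,e}^n=\big(\mp\Delta_{K,e}^n-\ake|\C_0(u_K^{n+1},v_e)-w_k|\big)^+,
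\]
with the upper sign if $u_K^{n+1}>k$ and the lower sign otherwise. By \eqref{s2}, the positive and the negative parts of the $\Delta^n_{K,e}$ have the same sum. Hence
\begin{equation}\label{Del}
\sum_e|\Delta_{K,e}^n|\le2\sum_em_{K,e}^n+2\sup\rho\;|u_K^{n+1}-k| .
\end{equation}
On $[t^{n+1},t^{n+2})\times K$ define
\[
b=-\frac1\tau\sum_e\Delta_{K,e}^nx_e,\qquad m=\frac1{4\tau}\sum_em^n_{K,e},
\]
and let both vanish for $t<\tau$. By \eqref{s2}, $|b|\le\sigma\sum_e|\Delta^n_{K,e}|$, so \eqref{B} follows from \eqref{Del}.

Let $\varphi_e^n$ be the mean of $\varphi$ on $(t^n,t^{n+1})\times e$. Insert \eqref{av} in \eqref{cm}, multiply by $\varphi_e^n$, and sum. The terms $F_{K,e}$ cancel, and summation by parts in $n$ gives
\begin{align*}
\sum_{n,K,e}|K|\big(m_{K,e}^n+\one_{u_K^{n+1}>k}\Delta_{K,e}^n\big)\varphi_e^n
\le{}&\sum_{n\ge1,K,e}\ake|K|Q_0(u_K^n,k,v_e)(\varphi_e^n-\varphi_e^{n-1})\\
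&+\sum_{n,K,e}\tau|e|\varphi_e^n\,q(u_K^n,k,v_e)\cdot\nu_{K,e}\\
&+\sum_{K,e}\ake|K|Q_0(u_K^0,k,v_e)\varphi_e^0 .
\end{align*}
We have $|v_e-v(x)|\le ChS(x)$ on $\overline K$, and $h\sum_e|e|\le\sigma|K|$. Apply Taylor's formula to the first sum on the right, and the divergence theorem for $\varphi\,q(u_K^n,k,v(x))$ to the second. Up to $C\int(u_h-k)^+\E\varphi$, they equal $\int_{t>\tau}Q_0\partial_t\varphi$ and $\int_\Omega q\cdot\nabla_x\varphi$. By tameness and Jensen's inequality, the third sum and $\int_{t<\tau}|Q_0\partial_t\varphi|$ are bounded by the initial term of \eqref{E}.

On the left, for $X\in[t^{n+1},t^{n+2})\times K$, we have $\varphi_e^n\ge\varphi(X)/2$ and, by \eqref{s2},
\[
\frac1\tau\sum_e\Delta_{K,e}^n\varphi_e^n=-b\cdot\nabla_x\varphi(X)+O\Big(h\sup_{|X'-X|\le\ell}|\nabla^2\varphi(X')|\sum_e|\Delta_{K,e}^n|\Big).
\]
Where $u_h>k$, \eqref{Del} bounds the remainder by $m\varphi+C(u_h-k)^+\E\varphi$, provided $c_0$ is small. The left side is thus at least $\int(m\varphi-\one_{u_h>k}b\cdot\nabla_x\varphi-C(u_h-k)^+\E\varphi)$.
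\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
Fix $X'\in\Omega$. Put $\chi(X)=\exp(-\jb{(X-X')/(Nh)})$, $W=(u_h-k)^+$, and
\[
\mathcal M(X')=\int_\Omega W\chi+Nh\int_{\R^d}(u_0-k)^+\chi(0,x)\,dx,\qquad\mu=(Nh)^{-D}\mathcal M(X').
\]
We may assume $\mu>0$. The function $\chi$ is tame, and $h|\nabla\chi|+h\E\chi\le C\chi/N$. For $N$ large, \eqref{E} and \eqref{B} give
\[
h\int_\Omega m(X,k')\chi\,dX\le C\mathcal M(X')/N\qquad\text{for all }k'\in I,\ k'\ge k .
\]
Since $W$ is constant on cells of volume at least $ch^D$, we have $W\le CN^D\mu$ on $\B(X',Nh)$. Let $k_j=k+\mu((1+N^{-1/2})^j-1)$ for $j\ge0$. At a point of this ball where $u_h>k$, there is $j\le CN^{1/2}\log N$ with $k_j\le u_h<k_{j+1}$, and then $u_h-k_j\le N^{-1/2}(W+\mu)$. Use \eqref{B} at this level, and bound $m(X,k_j)$ by the sum over all such $j$. We obtain
\[
\int_{\B(X',Nh)}\one_{u_h>k}|b|\le C\big(N^{-1/2}\log N+N^{-1/2}\big)\mathcal M(X')\le CN^{-1/3}\mathcal M(X').
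\]
Multiply by $(Nh)^{-D}\psi(X')$ and integrate over $X'\in\Omega$. The result follows, because $|\log\psi(X)-\log\psi(X')|\le|X-X'|/(2Nh)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L3}]
Multiplying \eqref{z} by $\one_{z>k}$ gives
\begin{multline*}
\partial_tQ_0(z,k,v)+\sum_{i=1}^d\frac{q_i(z_i,k,v)-q_i(z_{-i},k,v)}{2\ell}-\frac\Gamma\ell\sum_j\big((z_j-k)^+-(z-k)^+\big)\\
=-\frac1\ell\sum_j|G_j(z_j,x)-G_j(k,x)|\,|\one_{z_j>k}-\one_{z>k}| .
\end{multline*}
Multiply by $\varphi$, integrate, and move the shifts from $z$ to $\varphi$ and $v$. The left side becomes $-\int Q\cdot\nabla\varphi$ and the initial term, up to $C\int(z-k)^+\E\varphi$. On the right, keep the terms $j=-i$ and translate by $\ell E_i$. As $\partial_\xi G_j\ge2C_1$ and $\varphi(X+\ell E_i)\ge\varphi(X)/2$, the right side is at most $-\int m\varphi$.

For the last statement, take $\varphi\ge0$ smooth and compactly supported, and discard the dissipation. The difference quotients of $v$ converge boundedly almost everywhere, so the limit satisfies \eqref{ent} and its mirror version.
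\end{proof}

\section{Pointwise bounds and the thin interface limit}

\subsection{A moment estimate and its consequences}

\begin{proposition}\label{P}
Let $U,Z$ have data $U_0,Z_0$. Assume either that $(U,Z)=(u_h,z^h)$, or that each of $U,Z$ is an entropy solution or a function $z^{h'}$ with $h'\le h$. Let $p\ge d+3$ and $\sqrt{ph}\le R\le c$. Then, with $c,C$ independent of $p$ and $R$,
\begin{multline}\label{mom}
\int_{\B(X_0,1)}\int_{\B(X,R)}(U(X)-Z(Y))^+dY\,dX\\
\le C^pR^D\iint\big(U_0(x)-Z_0(x+R\zeta)\big)^+e^{-|x-x_0|}\jb\zeta^{1-p}\,dx\,d\zeta .
\end{multline}
\end{proposition}

We first deduce the main results from this proposition.

\begin{proof}[Proof of Theorem \ref{main}]
(i) Take $p=d+3$, $R=\sqrt{ph}$, and all data equal to $u_0$. Let each of $U,U'$ be $u_h$, an entropy solution, or some $z^{h'}$ with $h'\le h$. Average the inequality
\[
|U(X)-U'(X)|\le|U(X)-z^h(Y)|+|U'(X)-z^h(Y)|
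\]
over $Y\in\B(X,R)$. By \eqref{mom}, its mirror version, and a dilation in $\zeta$,
\[
\|U-U'\|_{L^1(\B(X_0,1))}\le C\omega(R)\le C\omega(\sqrt h).
\]
Thus $(z^h)$ is Cauchy in $L^1_{loc}$, and Lemma \ref{L3} gives existence. The same bound gives uniqueness and the error estimate.

(ii) Let $R=r/C_2$ and $p=R^2/h$. We will have $p\ge2D$ by the lower bound on $r$. Suppose that $U_0(x)\le Z_0(y)$ for almost all $x,y$ with $|x-y|<r/3$. Then the right side of \eqref{mom} is at most $C^p(3/C_2)^{p/2}$. Fix $C_2$ so large that this is at most $e^{-p}$ and that $R\le c$.

Let $z=z^h$ have data $u_{0,r/3}^+$, and let $\tilde u=u^+_{2r/3}$. The bound $e^{-p}$ applies to the pairs $(u_h,z)$, $(z,\tilde u)$, and $(\tilde u,u_r^+)$. Take a space-time cell $\K$ containing $X_0$, and put $\B=\B(X_0,R/2)$, which contains the interior of $\K$. The first two pairs give
\[
u_h|_\K\le\frac1{|\B|}\int_\B z+Ch^{-2D}e^{-p}\le\frac1{|\B|}\int_\B\tilde u+Ch^{-2D}e^{-p}.
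\]
The third pair does not involve $h$, so for it we may let $h\to0$ and $p\to\infty$ with $R$ fixed. Hence $\tilde u(X)\le u_r^+(Y)$ for almost all $X,Y\in\B$. It follows that
\[
u_h\le u_r^++Ch^{-2D}\exp\big(-r^2/(C_2^2h)\big)\quad\text{a.e. in }\K .
\]
For $r\ge C\sqrt{h|\log h|}$, half of the exponent absorbs the prefactor. The lower bound is the mirror version.
\end{proof}

\subsection{Doubling of variables}

\begin{proof}[Proof of Proposition \ref{P}]
In all cases, $U$ satisfies \eqref{E}, and $Z$ satisfies the mirror version with no defect and with a dissipation that we call $n$. Unless $(U,Z)=(u_h,z^h)$, we take $b=0$ and $m=n=0$. We will choose a large constant $M$, and then require $R$ and $h/\eps$ to be small in terms of $M$. Constants $C,c$ in this proof do not depend on $M$, while $C_M$ may.

\smallskip\noindent\emph{Step 1: the test function.} Let $\delta=\max(\eps,R)$ and $\varphi=e^{-\Theta}$, where
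\begin{gather*}
\Theta(X,Y)=p\log\jb{(X-Y)/R}+MpV_\delta(x,y)+\Psi(X)+\Psi(Y),\\
\Psi(X)=MV(x)+M^3pt+\jb{x-x_0}.
\end{gather*}
Put $\Sigma=pS_\delta(x,y)+S(x)+S(y)$. By \eqref{VS}, and since $M^2R\le1$,
\[
|\nabla\Theta|\le CM\Big(\frac pR+S(x)+S(y)\Big),\qquad
|\nabla^2\Theta|\le CM\Big(\frac p{R^2}+\frac{S(x)+S(y)}\eps\Big).
\]
As $ph\le R^2$, the function $\varphi$ is tame in each variable, and
\begin{gather}
\E_X\varphi+\E_Y\varphi\le C(\Sigma+M^2p)\varphi,\qquad|(\nabla_x+\nabla_y)\varphi|\le CM\Sigma\varphi,\label{t1}\\
h\Sigma+h|\nabla\log(\Sigma\varphi)|+h^2|\nabla^2\varphi|/\varphi\le C_M(R+h/\eps).\label{t2}
\end{gather}
Let $\mathcal A_\xi=A(\xi,v(x))\cdot\nabla_X+A(\xi,v(y))\cdot\nabla_Y$. Applied to the first term of $\Theta$, it gives at most $Cp|v(x)-v(y)|/(R+|x-y|)\le CpS_\delta$ in absolute value, by \eqref{loss}. With \eqref{gain}, we get
\begin{equation}\label{t3}
\mathcal A_\xi\Theta\ge(M-C)\Sigma+(cM^3-CM)p\qquad\text{for all }\xi\in I.
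\end{equation}

Write \eqref{E} for $U$ with $k=Z(Y)$, and its mirror version for $Z$ with $k=U(X)$. Integrate each in the remaining variable and add. The flux terms combine into $-\one_{U>Z}\,\varphi\int_Z^U\mathcal A_\xi\Theta\,d\xi$. With $W=(U(X)-Z(Y))^+$, \eqref{t1} and \eqref{t3} give
\begin{equation}\label{dbl}
\iint(m+n)\varphi+\iint W\varphi\big((M-C)\Sigma+(cM^3-CM^2)p\big)\le\iint\one_{U>Z}\,b\cdot\nabla_x\varphi+C\mathcal I,
\end{equation}
where
\[
\mathcal I=\iint(U_0(x)-Z(Y))^+\varphi|_{t=0}\,dx\,dY+\iint(U(X)-Z_0(y))^+\varphi|_{s=0}\,dX\,dy .
\]

\noindent\emph{Step 2: absorption of the defect.} Let $(U,Z)=(u_h,z^h)$. Let $\nabla_y^\ell\varphi$ have components $(\varphi(X,Y)-\varphi(X,Y-\ell E_i))/\ell$, and split
\[
\nabla_x\varphi=(\nabla_x+\nabla_y)\varphi+(\nabla_y^\ell-\nabla_y)\varphi-\nabla_y^\ell\varphi .
\]
For the first part, apply Lemma \ref{L2} at fixed $Y$, with $k=Z(Y)$, $\psi=\Sigma\varphi$, and $N=M^3$. This is allowed by \eqref{t2}, which also gives $Nh\Sigma\le1$. By \eqref{t1}, the contribution to \eqref{dbl} is at most $C\iint W\Sigma\varphi+C\mathcal I$.

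The second part is bounded by $C\ell$ times a local supremum of $|\nabla_Y^2\varphi|$. By \eqref{B} and \eqref{t2}, it contributes at most $\frac12\iint m\varphi+C\iint W\E_Y\varphi$.

In the third part, $b$ does not depend on $Y$, so the difference can be moved onto the indicator. By \eqref{B} with $k=Z(Y)$, the contribution is at most
\[
\frac{C_1}\ell\sum_{i=1}^d\iint\big(hm+|U(X)-Z(Y)|\big)\big|\one_{Z(Y)<U(X)}-\one_{Z(Y+\ell E_i)<U(X)}\big|\varphi
\le\iint\Big(\frac m2+n\Big)\varphi .
\]
Here we used $\ell=2dC_1h$ and the mirror version of Lemma \ref{L3}. All three parts are absorbed in \eqref{dbl} for $M$ large. So, in all cases, $\iint W\varphi\le C\mathcal I$.

\smallskip\noindent\emph{Step 3: the initial terms.} Fix $y$ and $k=Z_0(y)$, and put
\[
P=\jb{(x-y)/R}+Mt/R,\qquad\chi=P^{1-p}e^{-\Psi(X)},\qquad\Sigma'=\frac p{RP}+S(x).
\]
As in Step 1, $\chi$ is tame and $(\Sigma',\chi)$ satisfies \eqref{t2}. For $M$ large we have $A\cdot\nabla P\ge cM/R$, and so
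\[
A(\xi,v)\cdot\nabla\chi\le-c(M\Sigma'+M^3p)\chi,\qquad\E\chi\le C(\Sigma'+M^2p)\chi,\qquad|\nabla_x\chi|\le CM\Sigma'\chi .
\]
Insert $\chi$ in \eqref{E}, and bound the defect by Lemma \ref{L2} with $\psi=\Sigma'\chi$ and $N=M^3$. For $M$ large,
\[
\int_\Omega(U-k)^+\Sigma'\chi\,dX\le C\int_{\R^d}(U_0-k)^+\chi(0,x)\,dx .
\]
Since $P\le2M\jb{(t,x-y)/R}$, we have $\varphi|_{s=0}\le C_M^pR\,\Sigma'\chi\,e^{-\Psi(0,y)}$. This bounds the second term of $\mathcal I$. The first is treated symmetrically, using the mirror inequality for $Z$. Hence
\[
\mathcal I\le C_M^pR\iint(U_0(x)-Z_0(y))^+\jb{(x-y)/R}^{1-p}e^{-|x-x_0|-|y-x_0|}\,dx\,dy .
\]
Finally, $\varphi\ge C_M^{-p}$ on the domain of the left side of \eqref{mom}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{thin}]
Let $v,\tilde v$ regularize $v^\circ$, with thicknesses $\eps,\tilde\eps\le R\le c$, and let $u,\tilde u$ be their entropy solutions. Repeat the preceding proof for $(u,\tilde u)$, with $p=d+3$, $\delta=R$, and $h$ arbitrarily small. Use $\tilde v(y)$ in place of $v(y)$, and define $V(y),S(y)$ with $\tilde\eps$. The proof of \eqref{gain} uses \eqref{nr} at $x$ and at $y$ separately, so it is unchanged. Inequality \eqref{loss} holds for $|v(x)-\tilde v(y)|$, because \eqref{tail} controls $|v(y)-\tilde v(y)|$. Thus \eqref{mom} and its mirror version hold for $(u,\tilde u)$, as they do for $(\tilde u,\tilde u)$. The triangle inequality gives $\|u-\tilde u\|_{L^1(\B(X_0,1))}\le C\omega(R)$. So the limit $u^\circ$ exists, and $\|u-u^\circ\|_{L^1(\B(X_0,1))}\le C\omega(\eps)$. We conclude by Theorem \ref{main}(i).
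\end{proof}

\section{Uniform convergence}

In this section $v$ is fixed and \eqref{gn} holds. We take $J=0$, $\eps=1$, and $S=1$.

\subsection{A discrete De Giorgi lemma}

The iteration below follows \cite{Si}. In place of velocity averaging, we follow polygonal paths made of characteristic directions, at all scales above the mesh size. We denote by $\B_\varrho$ concentric balls of $\R^D$.

\begin{lemma}\label{DG}
There are $\gamma,\mu_0,C>0$, independent of $h$, with the following property. If $\B_\varrho\subset\Omega$, $\varrho\le1$, $k\in I$, and $|\{u_h>k\}\cap\B_\varrho|\le\mu\le\mu_0$, then $u_h\le k+C\mu^\gamma$ in $\B_{\varrho-C\mu^\gamma-Ch}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{unif}(i)]
Let $k\in I$ exceed the essential supremum of $u$ on a small ball centered at $X_0$. By Theorem \ref{main}(i), the measure of $\{u_h>k\}$ in this ball tends to $0$. By Lemma \ref{DG}, the upper limit of $u_h$ at $X_0$ is at most $k$. The lower bound is the mirror version.
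\end{proof}

\begin{proof}[Proof of Lemma \ref{DG}]
Let $ch^D$ be the lower bound on the volumes of the cells. It suffices to prove that, for $\mu\ge ch^D$,
\begin{equation}\label{half}
|\{u_h>k+C\mu^\gamma\}\cap\B_{\varrho-C\mu^\gamma}|\le\mu/2 .
\end{equation}
Indeed, we can then iterate until the bound is below the volume of a cell. The losses in level and in radius form geometric series.

Let $\phi\in C^2$ be the fourfold convolution of the indicator of $[-\frac12,\frac12]^D$. Write $\phi_l=l^{-D}\phi(\cdot/l)$ and $[f]_l=f*\phi_l$. Since a cube splits into $2^D$ cubes, $\phi_{2l}$ is an average of translates of $\phi_l$ by vectors of length at most $Cl$. Put $N=\mu^{-1/(2D)}$, so that $Nh\le C/N$. We use the scales $l=Nh,2Nh,4Nh,\dots,l_0$, where $C_3/N\le l_0<2C_3/N$ and $C_3$ is a large constant depending only on $d,\sigma$. At scale $l$ we set
\[
\theta=(l+h/l)^{1/9},\qquad\lambda=\theta^{1/(2\beta)}.
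\]
With $\gamma=1/(36\beta D)$, the sum of $\lambda$ over all scales is at most $C\mu^\gamma$.

\smallskip\noindent\emph{Step 1: entropy production at scale $l$.} For $\xi\in I$ with $\xi\ge k$, write $Q^\xi=Q(u_h,\xi,v)$. We claim that
\begin{equation}\label{div}
\|\dv[Q^\xi]_l\|_{L^1(\B_{\varrho-2\theta})}\le C\theta^3\mu/l .
\end{equation}
Let $\chi_l=l^{-D}e^{-\jb{\cdot/l}}$. For a large constant $C_4$ and $\mu_0$ small, the function $(\phi_l+C_4\frac hl\chi_l)(X'-\cdot)$ is tame. For $X'\in\B_{\varrho-\theta}$, \eqref{E} gives
\[
\dv[Q^\xi]_l(X')\le C\int_\Omega\one_{u_h>\xi}\Big(\frac{|b|}l+1+\frac h{l^2}\Big)\chi_l(X'-X)\,dX+C\int_{\R^d}\chi_l(X'-(0,x))\,dx .
\]
Integration in $X'$ produces the weight $\psi=\one_{\B_{\varrho-\theta}}*\chi_l$, which satisfies $\psi\le C$ and $l|\nabla\psi|\le\psi$. Its integrals outside $\B_\varrho$ and on $\{t=0\}$ are at most $Ce^{-c\theta/l}\le C\mu$, because $\theta/l\ge l^{-1/2}\ge cN^{1/2}$. Apply Lemma \ref{L2} with $l/(2h)$ in place of $N$. It bounds the integral of $(\dv[Q^\xi]_l)^+$ over $\B_{\varrho-\theta}$ by
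\[
C\big((h/l)^{1/3}+l+h/l\big)\mu/l\le C\theta^3\mu/l .
\]
Against a cutoff between $\B_{\varrho-2\theta}$ and $\B_{\varrho-\theta}$, the integral of $\dv[Q^\xi]_l$ is $O(\mu/\theta)$. This controls the negative part and proves \eqref{div}.

\smallskip\noindent\emph{Step 2: from scale $l$ to scale $2l$.} We claim that, for $k'\ge k$,
\begin{equation}\label{step}
\big\|\big([\one_{u_h>k'+\lambda}]_l-[\one_{u_h>k'}]_{2l}\big)^+\big\|_{L^1(\B_{\varrho-3\theta})}\le C\theta^{1/2}\mu .
\end{equation}
We may assume $k'+\lambda\in I$. Let $\Xi=(k'+\theta\mathbb Z)\cap[k',k'+\lambda-\theta]$. For $\xi\in\Xi$, put $f_\xi=\theta^{-1}\int_\xi^{\xi+\theta}\one_{u_h>\xi'}\,d\xi'$. These functions are nonincreasing in $\xi$ and lie between $\one_{u_h>k'+\lambda}$ and $\one_{u_h>k'}$. Fix $X'\in\B_{\varrho-3\theta}$ and put $A_\xi=A(\xi,v(x'))$. Within distance $2\theta$ of $X'$,
\[
\theta^{-1}(Q^\xi-Q^{\xi+\theta})=A_\xi f_\xi+O(\theta)\one_{u_h>k}.
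\]
Hence $|A_\xi\cdot\nabla[f_\xi]_l|\le CF$ in $\B(X',\theta)$, where
\[
F=\theta^{-1}\sum_{\xi\in\Xi\cup(\Xi+\theta)}|\dv[Q^\xi]_l|+\theta\,\one_{u_h>k}*|\nabla\phi_l| .
\]
This function does not depend on $X'$. The sum has at most $C/\theta$ terms, so $\|F\|_{L^1(\B_{\varrho-2\theta})}\le C\theta\mu/l$ by \eqref{div}.

By \eqref{gn}, $\max_{\xi\in\Xi}|\eta\cdot A_\xi|\ge c_1\theta^{1/2}-C\theta$ for all unit $\eta$. So the convex hull of the vectors $\pm A_\xi$ contains the ball of radius $c\theta^{1/2}$ about $0$. Every vector $Y$ with $|Y|\le Cl$ can therefore be written $Y=\sum_\xi t_\xi A_\xi$, with $\sum|t_\xi|\le Cl\theta^{-1/2}$. Go from $X\in\B(X',\theta/2)$ to $X+Y$ along the segments $t_\xi A_\xi$, \emph{in decreasing order of $\xi$}. The path stays in $\B(X',\theta)$, since $l\le\theta^9$. Follow $[f_\xi]_l$ along the segment of index $\xi$. At a corner, passing to the next function can only increase the value. Thus
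\[
[\one_{u_h>k'+\lambda}]_l(X)-[\one_{u_h>k'}]_l(X+Y)\le C\int_{\text{path}}F .
\]
The paths for different $X$ are translates of each other. So the integral of the right side over $\B(X',\theta/2)$ is at most $Cl\theta^{-1/2}\int_{\B(X',\theta)}F$. Sum over a cover of bounded overlap and average in $Y$. This proves \eqref{step}.

\smallskip\noindent\emph{Step 3: conclusion.} Add \eqref{step} from $l=l_0/2$ down to $l=Nh$, raising the level by $\lambda$ each time. In $\B_{\varrho-Cl_0}$ we have $[\one_{u_h>k}]_{l_0}\le\mu l_0^{-D}\le(C_3N)^{-D}$. With $k_1=k+C\mu^\gamma$, we get
\[
\int_{\B_{\varrho-C\mu^\gamma}}\big([\one_{u_h>k_1}]_{Nh}-(C_3N)^{-D}\big)^+\le C\mu^{1+\gamma}.
\]
For a cell $\K$, the function $[\one_\K]_{Nh}$ has integral $|\K|\ge ch^D$ and support of volume at most $C(Nh)^D$. Hence $\int([\one_\K]_{Nh}-(C_3N)^{-D})^+\ge|\K|/2$ if $C_3$ is large. The map $f\mapsto(f-(C_3N)^{-D})^+$ is superadditive on $f\ge0$. So the cells of $\{u_h>k_1\}$ that meet $\B_{\varrho-2C\mu^\gamma}$ have total volume at most $C\mu^{1+\gamma}$. This gives \eqref{half} for $\mu_0$ small.
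\end{proof}

\subsection{The rate along a characteristic}

\begin{proof}[Proof of Theorem \ref{unif}(ii)]
Extend the characteristic $x(t)$ up to a time $t_1>t_0$. Put $\N_j=\{0\le t\le t_1,\ |x-x(t)|\le j\varrho\}$, with $\varrho$ so small that $u$ is Lipschitz near $\N_4$. There, $A(u,v)\cdot\nabla u=0$ and $u(0,\cdot)=u_0$. By part (i), and by the finite speed of the scheme near $t=0$, $u_h\to u$ uniformly on $\N_4$. For $\mu\ge0$ define
\[
\bar u_\mu=u+e^{Mt}\big(\mu+e^{-Mt_1}\psi\big),\qquad\psi=\big(|x-x(t)|-\varrho e^{-Mt}\big)^+ .
\]
For $M$ large, $\partial_t\psi+(a/\rho)(u,v)\cdot\nabla_x\psi\ge-C\psi$ and $|\nabla_x\bar u_\mu|\le C$, with $C$ independent of $M$ and $\mu$. Hence, in $\N_4$, for $\xi\in I$ with $\xi\ge\bar u_\mu$,
\begin{equation}\label{bar}
\partial_t\bar u_\mu+\frac a\rho(\xi,v)\cdot\nabla_x\bar u_\mu\ge(M-C)(\bar u_\mu-u)-C(\xi-u)\ge-C(\xi-\bar u_\mu).
\end{equation}

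There is $t_*>0$ with the following property: an entropy solution $\tilde u$ started at a time $t'\le t_1-t_*$ below $\bar u_\mu$ on $\N_3$ stays below $\bar u_\mu$ on $\N_2$ until $t'+t_*$. To see this, test \eqref{ent} with $(k-\bar u_\mu)^+\chi$, where
\[
\chi=e^{-C't}(t'+t_*-t)^+\big(3\varrho-|x-x(t')|-C'(t-t')\big)^+,
\]
and integrate over $k\in I$. The initial term vanishes, and \eqref{bar} gives
\[
0\le\int\one_{\tilde u>\bar u_\mu}\int_{\bar u_\mu}^{\tilde u}(\xi-\bar u_\mu)^2\big(A(\xi,v)\cdot\nabla\chi+C\chi\big)\,d\xi\,dX .
\]
For $C'$ large, the last factor is negative where $\chi>0$. This proves the property if $2C't_*<\varrho$.

Suppose now that $u_h\le\bar u_\mu$ on $\N_2$ at a mesh time $t'$. For small $h$ the same holds on $\N_4$, by uniform convergence, since $\bar u_\mu\ge u+\varrho e^{-Mt_1}$ outside $\N_2$. Restart the scheme at $t'$ from a Lipschitz, $I$-valued extension of $\min(\bar u_\mu(t',\cdot),\max I)$ from the section of $\N_4$. Call the result $\tilde u_h$. By monotonicity and finite speed, $u_h\le\tilde u_h$ on $\N_2$ until $t'+t_*$, if $t_*$ is small. By \eqref{encl} with $r=C\sqrt{h|\log h|}$, we have $\tilde u_h\le\tilde u_r^++h$. The data of $\tilde u_r^+$ are below $\bar u_{\mu+Cr}$ on $\N_3$. Therefore $u_h\le\bar u_{\mu+Cr+h}$ on $\N_2$ until $t'+t_*$.

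Start at $t'=0$ with $\mu=Ch$. A number of steps independent of $h$ gives $u_h\le\bar u_{Cr}$ near $X_0$, where $\psi=0$. The lower bound is the mirror version.
\end{proof}

\section{Sharpness: four test problems}\label{sharp}

In all four problems $\C_0=u$, the numerical flux is the upwind one, and $\tau/h$ is fixed.

\subsection{The radius and the tail}
Take $u_t+u_x=0$ and $u_0=\one_{x<0}$, with cells $(jh,(j+1)h)$ and $\tau=h/2$. Then $u_j^n=2^{-n}\sum_{i>j}\binom ni$, while $u_r^+=\one_{x<t+r}$. Let $\sqrt h\le r\le1/10$. By Stirling's formula, $u_h-u_r^+\ge c\sqrt h\,e^{-Cr^2/h}$ on the cell containing $(1,1+2r)$. So the exponent $r^2/h$ in \eqref{encl} is optimal up to a constant, and a remainder $O(h)$ requires $r\ge c\sqrt{h|\log h|}$.

\subsection{An under-resolved interface}
Let $d=2$ and $a=(1-v)(1,2)+v(4,-3)$. Let $v=\mathcal V(x_1/\eps)$, where $\mathcal V$ is a Lipschitz transition from $0$ to $1$ on $[-1,1]$. This is admissible, with $\pi_1=x_1$. Take squares of side $h$, one column of which is $\{|x_1|<h/2\}$, and cut each along both diagonals.

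The lower triangle of a square in this column has normals proportional to $(-1,1)$, $(1,1)$, and $(0,-1)$. As $\eps/h\to0$, the corresponding $v_e$ tend to $0$, $1$, and $\frac12$. The products of $a(v_e)$ with these three vectors tend to $1$, $1$, and $\frac12$. So, when $h/\eps$ is large, this triangle has no inflow and keeps its value forever. The right triangle of the same square receives from it a fraction of its inflow which is close to $\frac18$.

For $u_0=\one_{x_1>-1}$, it follows by induction that $u_h\ge\frac19$ in these right triangles, and hence in $\{x_1>h/2\}$, at all times. But $u=0$ for $x_1<t-1$. Thus the error does not tend to $0$ if $h\to0$ with $h/\eps$ a large constant. The condition $h\le c\eps$ is optimal up to the value of $c$.

\subsection{A thin resonant interface}
Take $u_t+\tanh(x/\eps)u_x=0$, with $v=(1+\tanh(x/\eps))/2$. Then \eqref{adm} holds and \eqref{nr} fails. The function $u=\one_{x>0}$ is a stationary solution. Use cells of length $h$ centered at $jh$, and $\tau=h/2$. The cell $j=0$ keeps the value $\frac12$. For $j\ge1$,
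\[
u_j^{n+1}=(1-p_j)u_j^n+p_ju_{j-1}^n,\qquad p_j=\tfrac12\tanh\big((j-\tfrac12)h/\eps\big).
\]
So $2u_j^n-1$ is the probability that the associated chain, started at $j$, has not reached $0$ by time $t^n$. For $jh\le1$, the mean time to reach $0$ is $\tau\sum_{i\le j}p_i^{-1}\le1+C\eps|\log h|$, because $\coth s\le1+1/s$. If $h\ge e^{-1/\eps}$, Markov's inequality gives $u_j^n\le\frac12+C/t^n$, an error of order one at a fixed time. Without \eqref{nr}, therefore, no condition of the form $h\le\eps^N$ ensures a small error uniformly in $\eps$.

\subsection{A degenerate flux}
Take $u_t+F(u)_{x_1}=0$ in $\R^2$, with $F$ smooth and nondecreasing, $F=0$ on $u\le0$, and $F=1$ on $u\ge1$. Let $u_0=0$ for $x_2<0$. For $x_2>0$, let $u_0$ equal $2$, $-4$, $0$ on $\{x_1<-1\}$, $\{-1<x_1<0\}$, $\{x_1>0\}$. The jump at $x_1=0$ is stationary, and the wave from $x_1=-1$ has speed at most $\frac14$. So $u=0$ in $\{x_1>0,\ t<4\}$.

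Use a Cartesian mesh with a row centered on $x_2=0$. The rows do not interact, and this row has data $1$, $-2$, $0$. In it, $u_h\le1$ and $\int(u_h(t,\cdot)-u_h(0,\cdot))\,dx_1=t+O(h)$. The part $x_1<\frac14$ accounts for at most $\frac{13}4+O(h)$ of this integral. At $t=\frac72$, finite speed then gives $\sup_{1/4\le x_1\le C}u_h\ge c>0$. So Theorem \ref{unif} is false without \eqref{gn}, even in a region where $u$ is constant.

\end{document}
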